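# The Ricci–DeTurck flow on complete manifolds, by way of closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cai and Wang on existence, uniqueness and $C^0$-continuous dependence for the Ricci flow of a complete metric of bounded curvature, with no injectivity radius assumption. The main observation is that every ball in such a manifold lies in a closed manifold with a comparable curvature bound. Existence and continuous dependence then follow from the maximum principle on compact sets. Both uniqueness statements follow from one integration by parts. The theorems of Shi and of Chen–Zhu are reproved along the way.

## 1. Introduction

A family of metrics $\hat g_t$ is a *Ricci–DeTurck flow* with background $g_t$ if
$$
\partial_t\hat g=-2\,\mathrm{Rc}(\hat g)+\mathcal L_W\hat g,\qquad W^k=\hat g^{pq}\big(\hat\Gamma^k_{pq}-\Gamma^k_{pq}\big).\tag{1}
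$$

**Theorem** (Cai–Wang [CW, Theorem 1.1]). *For each $n$ there are $\varepsilon,T_n,c_n>0$ with the following property. Let $(M^n,g_0)$ be a smooth complete Riemannian manifold with $|\mathrm{Rm}|\le\Lambda_0$, where $\Lambda_0>0$. Put $T=T_n/\Lambda_0$.*

**(a)** *There is a smooth complete Ricci flow $g_t$ on $M\times[0,T]$ starting at $g_0$, with $|\mathrm{Rm}|\le c_n\Lambda_0$.*

**(b)** *Every smooth Ricci flow of bounded curvature starting at $g_0$ equals $g_t$ wherever both are defined.*

**(c)** *Let $\hat g_0$ be a continuous metric with $\sup_M|\hat g_0-g_0|_{g_0}<\delta:=\varepsilon/2$. There is a Ricci–DeTurck flow $\hat g_t$ with background $g_t$ and initial value $\hat g_0$, continuous on $M\times[0,T]$ and smooth for $t>0$, such that*
$$
\sup_{M\times[0,T]}|\hat g_t-g_t|_{g_t}\le 2\sup_M|\hat g_0-g_0|_{g_0}.\tag{2}
$$

**(d)** *It is the only such flow with $|\hat g_t-g_t|_{g_t}\le\varepsilon$, and in particular the only one satisfying (2). This remains true among flows that are smooth for $t>0$ and attain $\hat g_0$ only in $L^2_{\rm loc}$.*

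The uniqueness class in (b) is that of Chen–Zhu, to whom [CW] attributes this part of the theorem. In (d), no bound on derivatives is assumed.

### Previous proofs

Parts (a) and (b) on closed manifolds are due to Hamilton [H]; DeTurck [D] simplified the existence proof. Shi [Sh] proved (a) in general by solving Dirichlet problems on an exhaustion, and Xu [X] reproved it using a degenerate local Ricci flow. Chen and Zhu [CZ] proved (b) using the harmonic map heat flow. The simplest proofs of (b) that I know are Kotschwar's energy arguments [K1, K2].

Flows from continuous metrics were constructed by Simon [Si] for a static background. Versions of (c) and (d) were proved by Koch–Lamm [KL] on $\mathbb R^n$ and by Burkhardt-Guim [BG] on closed manifolds. The stability theorems in [CLL1, CLL2] allow curvature of size $\alpha/t$, but they assume an injectivity radius bound and use heat kernel estimates.

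The only proof of the whole theorem that I know is that of [CW]. It uses Gaussian bounds for tensor heat kernels and their derivatives, the Koch–Lamm function spaces, and a Calderón–Zygmund inequality on evolving manifolds from the companion paper [HW]. It also uses a smoothing theorem for metrics and Shi's derivative estimates.

### What is new

The contribution is a proof that needs none of these tools, and no boundary value problem. The new step is Lemma 2, for which I know no earlier reference. It reduces both (a) and (c) to closed manifolds.

The lemma is inspired by the conformal completions of Topping [To2] and Hochard [Ho]. Those produce noncompact manifolds, to which one applies Shi's theorem. We stop the conformal factor at a large finite value and obtain a closed manifold, so Shi's theorem becomes a consequence. Closed approximations were used by Cabezas-Rivas and Wilking [CRW] under a nonnegative curvature hypothesis. The remaining steps adapt known elementary devices, which are credited where they occur.

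### What is assumed

We use the Rauch, Hessian and Bishop comparison theorems, standard tensor identities, and the maximum principle on compact sets. The only existence theorem for PDE that we use is the one behind DeTurck's trick [Tay, Ch. 15, §7], [To1, Ch. 4]:

**(P)** *On a closed manifold, consider a system $\partial_th=a^{pq}(x,t,h)\nabla_p\nabla_qh+b(x,t,h,\nabla h)$ for a tensor field $h$. Suppose that $a$ and $b$ are smooth, and the matrix of scalars $(a^{pq})$ is positive definite, for $h$ near a given smooth initial value. Then there is a unique smooth solution for some positive time.*

**Conventions.** We may assume that $M$ is connected. The letter $c$ denotes constants depending only on $n$, and $C$ denotes constants that may depend on other data. We choose $\varepsilon=\varepsilon(n)\le\frac14$ small and then, after a rescaling, $T=T(n)\le1$ small. No constant $c$ depends on these two choices.

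## 2. Closing up a complete manifold

Rescale so that $|\mathrm{Rm}(g_0)|\le1$. Fix $o\in M$ and let $B_j=B(o,j)$. The first lemma is well known (compare [CG, Tam]); we include a proof by averaging.

**Lemma 1.** *There are smooth functions $\phi_j:M\to[0,1]$, equal to $1$ on $B_j$ and supported in $\overline B_{j+2}$, with $|\nabla\phi_j|+|\nabla^2\phi_j|\le c$.*

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $K(x,y)$ be the sum of $\chi(\text{length})$ over all geodesics $[0,1]\to M$ from $y$ to $x$. Let $\nu(x,y)$ be the number of these geodesics of length less than $1$. Both functions are symmetric in $x$ and $y$.

By Rauch comparison, $(y,v)\mapsto(\exp_yv,y)$ is a local diffeomorphism on $\{|v|<2\}\subset TM$. It is proper on $\{|v|\le1\}$. Hence $K$ is locally a finite sum of smooth functions.

As a function of $x$, each summand is $\chi(|v|)$ composed with a local inverse of $\exp_y$. In the metric $\exp_y^*g_0$, on $\{\frac12\le|v|\le1\}$, the function $|v|$ has unit gradient, and its Hessian is bounded by $c$ by Hessian comparison. Therefore
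$$K+|\nabla_xK|+|\nabla_x^2K|\le c\,\nu .$$

Now substitute $y=\exp_xv$ and measure volume in $T_xM$ by $\exp_x^*g_0$. Then $\int_M\nu(x,y)\,dy$ is the volume of $\{|v|<1\}$, and $\int_MK(x,y)\,dy$ is at least the volume of $\{|v|<\frac12\}$. By Rauch comparison, both volumes lie between $1/c$ and $c$. So we may take
$$\phi_j(x)=\int_{B_{j+1}}K(x,y)\,dy\Big/\int_MK(x,y)\,dy.\qquad\blacksquare$$

**Lemma 2.** *For each $j$ there is a closed Riemannian $n$-manifold $(N_j,\gamma_j)$ with $|\mathrm{Rm}(\gamma_j)|\le c$ that contains $(B_j,g_0)$ as an open subset.*

*Proof.* If $M$ is closed, take $(M,g_0)$. Otherwise choose a compact domain with smooth boundary whose interior contains $\operatorname{supp}\phi_j$, and let $N_j$ be its double. Extend $\phi_j$ by zero. Let $g'$ be any smooth metric on $N_j$ that equals $g_0$ near $\operatorname{supp}\phi_j$. Choose $\theta\in(0,1)$ with $\theta^2\max|\mathrm{Rm}(g')|\le1$, and set
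$$\psi=\theta+(1-\theta)\phi_j,\qquad\gamma_j=\psi^{-2}g'.$$
Then $\gamma_j=g_0$ on $B_j$. For $g'$-orthonormal vectors $e_1,e_2$, the conformal change formula reads
$$\sec_{\gamma_j}(e_1,e_2)=\psi^2\sec_{g'}(e_1,e_2)+\psi\big(\nabla^2\psi(e_1,e_1)+\nabla^2\psi(e_2,e_2)\big)-|\nabla\psi|^2,$$
where the right side is computed in $g'$. On $\operatorname{supp}\phi_j$ its absolute value is at most $c$, by Lemma 1. Elsewhere it equals $\theta^2\sec_{g'}(e_1,e_2)\in[-1,1]$. $\blacksquare$

Multiply $g_0$ and all $\gamma_j$ by one dimensional constant so that $|\mathrm{Rm}(\gamma_j)|\le\frac12$, keeping the same sets $B_j$ and functions $\phi_j$. The Theorem is invariant under parabolic rescaling, so it suffices to prove it for this $g_0$ with some $T=T(n)$.

## 3. The flow on a closed manifold

Norms and covariant derivatives refer to the background metric $g$. Put $h=\hat g-g$ and $a=\hat g^{-1}$, and let
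$$A^k_{pq}=\hat\Gamma^k_{pq}-\Gamma^k_{pq}=\tfrac12a^{kl}(\nabla_ph_{ql}+\nabla_qh_{pl}-\nabla_lh_{pq}).$$
We write $*$ for a universal linear combination of contractions; for example, $\nabla a=a*a*\nabla h$. The standard computation behind DeTurck's trick ([Sh, Lemma 2.1] or [K2, §2]) gives the pointwise identity
$$
-2\mathrm{Rc}(\hat g)+\mathcal L_W\hat g=-2\mathrm{Rc}(g)+a^{pq}\nabla_p\nabla_qh+a*a*\nabla h*\nabla h+a*h*\mathrm{Rm}.\tag{3}
$$

From now on, a *background* is a smooth family $g_t$, $t\in[0,T]$, with $|\mathrm{Rm}|\le1$, which is either a Ricci flow (put $\sigma=0$) or constant in time (put $\sigma=1$). In either case $c^{-1}g_s\le g_t\le cg_s$ for all $s,t$. With $\Box=\partial_t-a^{pq}\nabla_p\nabla_q$, equation (1) becomes
$$
\Box h=a*a*\nabla h*\nabla h+a*h*\mathrm{Rm}-2\sigma\,\mathrm{Rc}.\tag{4}
$$

Suppose $|h|\le\varepsilon$. Then $\frac34g^{-1}\le a\le2g^{-1}$, so every tensor field $S$ satisfies
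$$
\Box|S|^2\le-\tfrac32|\nabla S|^2+2|S||\Box S|+c|S|^2,\tag{5}
$$
where $c$ also depends on the rank of $S$. A solution of (4) has $|\Box h|\le c(|\nabla h|^2+|h|+\sigma)$. For small $\varepsilon$ we obtain the familiar inequality (compare [Si, SSS])
$$
\Box|h|^2\le-|\nabla h|^2+c_0(|h|^2+\sigma),\qquad c_0=c_0(n).\tag{6}
$$

We need derivative bounds only in order to pass to limits, so they may depend on the local geometry. The proof is Bernstein's method, as in [Sh, Si].

**Lemma 3.** *Let $g_j$ be backgrounds on a manifold $U$ that converge in $C^\infty_{\rm loc}(U\times[0,T])$ to a background. Let $h_j$ be corresponding smooth solutions of (4) on $U\times[0,\tau_j]$, with $\tau_j\le T$ and $|h_j|\le\varepsilon$. Put $I=(0,T]$, or $I=[0,T]$ if $h_j(0)$ is independent of $j$. Then on each compact subset of $U\times I$, every derivative of $h_j$ is bounded, where defined, independently of $j$.*

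*Proof.* Drop the index $j$ and put $u_k=|\nabla^kh|$. By (4), it suffices to bound each $u_k$. We use induction on $k\ge1$. Fix a smooth, compactly supported $\eta:U\times I\to[0,1]$ that equals $1$ on the given compact set. We work on $\operatorname{supp}\eta$, where $u_0,\dots,u_{k-1}$ are bounded by induction. Constants $C$ are independent of $j$.

Apply $\nabla^k$ to (4). Commuting $\nabla^k$ with $\partial_t$ and $\nabla^2$ produces terms linear in $h,\dots,\nabla^kh$, whose coefficients involve the background curvature and its derivatives. Thus $|\Box\nabla^kh|$ is bounded by a sum of products $u_{i_1}\cdots u_{i_r}$, with $r\ge0$ and $1\le i_l\le k+1$. In each product, either $\sum i_l=k+2$ and the coefficient depends only on $n$ and $k$, or $\sum i_l\le k$ and the coefficient is $C$. Hence
$$|\Box\nabla h|\le c(u_1u_2+u_1^3)+C(u_1+1),\qquad|\Box\nabla^kh|\le C(u_{k+1}+u_k^2+1)\quad(k\ge2).$$
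By (5) and Young's inequality, with $c_1=c_1(n)$,
$$\Box u_1^2\le-u_2^2+c_1u_1^4+C,\qquad\Box u_k^2\le-u_{k+1}^2+C(u_k^3+1)\quad(k\ge2).$$

If $k=1$, put $b=\varepsilon$ and require $c_1\varepsilon^2\le10^{-3}$. If $k\ge2$, let $b>0$ be a bound for $u_{k-1}$. In both cases these inequalities and (6) give
$$u_{k-1}\le b,\qquad\Box u_{k-1}^2\le-u_k^2+C,\qquad\Box u_k^2\le-u_{k+1}^2+10^{-3}b^{-2}u_k^4+C.$$
Let $G=(256b^2+u_{k-1}^2)u_k^2$. The cross term in $\Box G$ is
$$-2a(\nabla u_{k-1}^2,\nabla u_k^2)\le16b\,u_k^2u_{k+1}\le256b^2u_{k+1}^2+\tfrac14u_k^4.$$
Therefore
$$\Box G\le(-1+0.257+0.25)\,u_k^4+C(u_k^2+1)\le-G^2/C+C.$$

At $t=0$, the function $\eta^2G$ is bounded independently of $j$. At a positive maximum of $\eta^2G$ with $t>0$, we have $\eta\nabla G=-2G\nabla\eta$, and so
$$0\le\Box(\eta^2G)\le-\eta^2G^2/C+C+CG.$$
Multiplying by $\eta^2$ shows that $\eta^2G\le C$. $\blacksquare$

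**Proposition 4.** *Let $g_t$ be a background on a closed manifold, and let $h_0$ be a smooth symmetric $2$-tensor with $|h_0|\le\beta\le\varepsilon/2$. Then (4) has a smooth solution on $[0,T]$ with $h(0)=h_0$ and $|h|\le\varepsilon$. If $\sigma=0$, then $|h|\le2\beta$.*

*Proof.* Require $e^{c_0T}\le1+\varepsilon^2/4$. By (P), there is a smooth solution with $|h|<\varepsilon$ on a maximal interval $[0,\tau)\subset[0,T)$. By (6) and the maximum principle,
$$|h|^2\le e^{c_0t}(\beta^2+\sigma)-\sigma\le2\beta^2+\sigma\varepsilon^2/4\le\tfrac34\varepsilon^2.$$
By Lemma 3 with $\tau_j\uparrow\tau$, the solution extends smoothly to $t=\tau$. If $\tau<T$, then (P) continues it further with $|h|<\varepsilon$, a contradiction. $\blacksquare$

## 4. Existence and continuous dependence

### Proof of (a)

*Step 1: Ricci flows on $N_j$.* Apply Proposition 4 with the constant background $\gamma_j$ and $h_0=0$. This gives a Ricci–DeTurck flow $\tilde g_j$ on $N_j\times[0,T]$, with vector field $W_j$. Let $\Phi_j(\cdot,t)$ be the flow of $-W_j$ starting at the identity. Then $g_j=\Phi_j^*\tilde g_j$ is a Ricci flow starting at $\gamma_j$.

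Every Ricci flow satisfies the pointwise inequalities [To1, Ch. 3]
$$(\partial_t-\Delta)|\mathrm{Rm}|^2\le-2|\nabla\mathrm{Rm}|^2+c|\mathrm{Rm}|^3,\qquad(\partial_t-\Delta)|\nabla\mathrm{Rm}|^2\le c|\mathrm{Rm}||\nabla\mathrm{Rm}|^2.$$
So along $g_j$, the function $F=|\mathrm{Rm}|^2+t|\nabla\mathrm{Rm}|^2$ satisfies $(\partial_t-\Delta)F\le cF^{3/2}$ and $F(\cdot,0)\le\frac14$. For small $T$, the maximum principle gives
$$
|\mathrm{Rm}|^2+t|\nabla\mathrm{Rm}|^2\le1\qquad\text{for }t\in[0,T].\tag{7}
$$

*Step 2: the maps $\Phi_j$ do not move points far.* Let $j\ge i+3$ and regard $\phi_i$ as a function on $N_j$. Its gradient and Hessian with respect to $\gamma_j$ are bounded by $c$. Writing $\nabla$ for the connection of $\gamma_j$, we have $\Delta_{\tilde g_j}\phi_i=\tilde g_j^{pq}\nabla_p\nabla_q\phi_i-W_j\phi_i$. Hence
$$(\partial_t-\Delta_{g_j})(\phi_i\circ\Phi_j)=-(\tilde g_j^{pq}\nabla_p\nabla_q\phi_i)\circ\Phi_j,$$
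which is at most $c$ in absolute value.

By (7), $|\partial_t\Gamma(g_j)|\le ct^{-1/2}$. Integrating gives $|\Gamma(g_j)-\Gamma(\gamma_j)|\le c$, so $|\Delta_{g_j}\phi_i|\le c$ as well. For small $T$, the maximum principle now gives
$$|\phi_i\circ\Phi_j-\phi_i|\le cT<1.$$
Thus $\Phi_j$ maps $B_i\times[0,T]$ into the compact set $\operatorname{supp}\phi_i$, for every $j\ge i+3$.

*Step 3: the limit.* Apply Lemma 3 on each $B_i$, with the constant background $g_0$ and $I=[0,T]$. Along a subsequence, to which we restrict from now on, $\tilde g_j$ and $W_j$ converge in $C^\infty_{\rm loc}(M\times[0,T])$. By Step 2 and the smooth dependence of ODE solutions on the vector field, so do the maps $\Phi_j$. Hence
$$
g_j\to g\quad\text{in }C^\infty_{\rm loc}(M\times[0,T]).\tag{8}
$$
The limit satisfies $g_t\ge g_0/c$, so each $g_t$ is a complete metric. It is a Ricci flow starting at $g_0$, and it satisfies (7). $\blacksquare$

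### Proof of (c)

Let $h_0=\hat g_0-g_0$ and $\beta=\sup|h_0|_{g_0}<\varepsilon/2$. Choose smooth symmetric tensors $f_j$, compactly supported in $B_j$, with $|f_j|_{g_0}\le\beta$ and $f_j\to h_0$ locally uniformly.

By (7), the Ricci flow $g_j$ is a background on $N_j$. Proposition 4 gives solutions $h_j$ of (4) on $N_j\times[0,T]$, with this background, such that $h_j(0)=f_j$ and $|h_j|\le2\beta$. By (8) and Lemma 3, a subsequence converges in $C^\infty_{\rm loc}(M\times(0,T])$ to a solution $h$ with background $g$ and $|h|\le2\beta$. So $\hat g=g+h$ satisfies (1) and (2).

It remains to show that $h(t)\to h_0$ locally uniformly as $t\to0$. As in [Si], we compare with a fixed smooth tensor. Fix $i$ and $\alpha>0$. Choose $f=f_l$ such that $|f_j-f|_{g_0}\le\alpha$ on $\operatorname{supp}\phi_i$ for all large $j$, and put $v=h_j-f$.

By (4) and (8), on $\operatorname{supp}\phi_i\times[0,T]$ we have
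$$|v|\le c\varepsilon,\qquad|\Box v|\le c|\nabla v|^2+C,$$
with $C$ independent of $j$. For small $\varepsilon$ it follows that $|v|\le1$ and, by (5), that $\Box(|v|^2+\phi_i)\le C$. On the parabolic boundary, $|v|^2+\phi_i\le1+\alpha^2$. The maximum principle therefore gives $|v|^2\le\alpha^2+Ct$ on $B_i$, where $\phi_i=1$. Letting $j\to\infty$ and then $t\to0$, we get
$$\limsup_{t\to0}\ \sup_{B_i}|h(t)-h_0|_{g_0}\le2\alpha.$$
Since $i$ and $\alpha$ were arbitrary, (c) follows. $\blacksquare$

## 5. Uniqueness

In this section the background is the flow $g_t$ on $M$ constructed above. Parts (b) and (d) both follow from the next two lemmas.

**Lemma 5.** *Let $a=(g+h)^{-1}$ with $|h|\le\varepsilon$. Suppose that a smooth $2$-tensor $w$ satisfies*
$$\partial_tw=\nabla_p(a^{pq}\nabla_qw+Z^p)+Q,$$
*where, for some function $z\ge0$,*
$$|Z|\le cz,\qquad|w||Q|\le c\big(\varepsilon|\nabla w|^2+z|\nabla w|+z^2+|w|^2\big).$$
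*If $\varepsilon$ is small, then the vector field $X^p=2\langle a^{pq}\nabla_qw+Z^p,w\rangle$ satisfies*
$$\partial_t|w|^2\le\operatorname{div}X-|\nabla w|^2+c(z^2+|w|^2),\qquad|X|\le c|w|(|\nabla w|+z).$$

*Proof.* By the product rule,
$$\partial_t|w|^2\le\operatorname{div}X-\tfrac32|\nabla w|^2+2|Z||\nabla w|+2|w||Q|+c|w|^2.$$
Now apply Young's inequality. The bound on $X$ is immediate. $\blacksquare$

**Lemma 6.** *Let $E\ge0$ be smooth on $M\times(0,\tau]$, where $\tau\le T$, and let $E(\cdot,t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. Put $\bar E=\min(E,1)$. Suppose that for a smooth vector field $V$, a function $P\ge0$ and a constant $C$,*
$$\partial_tE\le\operatorname{div}V-P+Ct^{-1/2}E,\qquad|V|^2\le C\bar EP.$$
*Then $E\equiv0$.*

*Proof.* Let $\zeta\ge0$ be a compactly supported Lipschitz function on $M$, and integrate using the volume form of $g_t$. The scalar curvature is bounded, and $2\zeta|\nabla\zeta||V|\le\zeta^2P+C|\nabla\zeta|^2\bar E$. So integration by parts gives
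$$\frac d{dt}\int\zeta^2E\le Ct^{-1/2}\int\zeta^2E+C\int|\nabla\zeta|^2\bar E.$$
Since $t^{-1/2}$ is integrable, Gronwall's inequality gives
$$\int\zeta^2\bar E(\cdot,t)\le\int\zeta^2E(\cdot,t)\le C\int_0^t\!\!\int|\nabla\zeta|^2\bar E,$$
with $C$ independent of $\zeta$.

Let $r=d_{g_0}(o,\cdot)$, take $\zeta=(e^{-nr}-\theta)_+$, and let $\theta\downarrow0$. Since $|\nabla\zeta|\le ce^{-nr}$, the function $y(t)=\int e^{-2nr}\bar E(\cdot,t)$ satisfies $y(t)\le C\int_0^ty$. By Bishop's inequality, $\operatorname{vol}B(o,\rho)\le ce^{n\rho}$, so $y$ is bounded. Hence $y\equiv0$. $\blacksquare$

Since $\nabla a=a*a*\nabla h$, equation (4) with $\sigma=0$ can be written as
$$
\partial_th=\nabla_p(a^{pq}\nabla_qh)+Q[h],\qquad Q[h]=a*a*\nabla h*\nabla h+a*h*\mathrm{Rm}.\tag{9}
$$

### Proof of (d)

Let $h$ and $h'$ solve (9) for $t>0$, with $|h|,|h'|\le\varepsilon$. Suppose that $w=h-h'$ tends to $0$ in $L^2_{\rm loc}$ as $t\to0$.

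Put $a'=(g+h')^{-1}$. Then $w$ satisfies the equation in Lemma 5 with $Z^p=(a-a')^{pq}\nabla_qh'$ and $Q=Q[h]-Q[h']$. Since $|a-a'|\le c|w|$,
$$|Z|\le c|w||\nabla h'|,\qquad|Q|\le c\big(|\nabla w|^2+|\nabla w||\nabla h'|+|w||\nabla h'|^2+|w|\big).$$
As $|w|\le2\varepsilon$, Lemma 5 applies with $z=|w||\nabla h'|$. Let $X$ be the resulting vector field.

To absorb the term $cz^2$, we use a weight modelled on the $L^2$-lemma of Deruelle–Schulze–Simon [DSS]:
$$m=1+\varepsilon^{-1}|h'|^2\in[1,2].$$
Lemma 5 also applies to $h'$ itself, with $z=0$. Dividing its conclusion by $\varepsilon$ gives a vector field $Y$ with
$$\partial_tm\le\operatorname{div}Y-\varepsilon^{-1}|\nabla h'|^2+c,\qquad|Y|+|\nabla m|\le c|\nabla h'|.$$
Put $E=m|w|^2$ and $V=mX+|w|^2Y$. Then
$$\partial_tE\le\operatorname{div}V-\langle\nabla m,X\rangle-\langle\nabla|w|^2,Y\rangle-|\nabla w|^2-\varepsilon^{-1}z^2+c(z^2+|w|^2).$$
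The two inner products together have absolute value at most $cz(|\nabla w|+z)\le\frac12|\nabla w|^2+cz^2$. So for small $\varepsilon$,
$$\partial_tE\le\operatorname{div}V-P+cE,\qquad P=\tfrac12(|\nabla w|^2+z^2).$$
Also $|V|^2\le c|w|^2P$ and $|w|^2\le\min(E,1)$. Lemma 6 gives $w\equiv0$. $\blacksquare$

### Proof of (b)

We use Kotschwar's observation [K2] that, for two Ricci flows, $\partial_tW$ involves only first derivatives of their difference.

Let $\hat g_t$ be a smooth Ricci flow of bounded curvature starting at $g_0$. Define $h,a,A,W$ as before; then $|A|+|W|\le c|\nabla h|$ whenever $|h|\le\varepsilon$. It suffices to prove that $h=0$ for a short time. Indeed, (7) persists when the time origin is moved forward, so the argument can be restarted at the last time up to which the flows agree. The curvature bounds give $|h|\le Ct$, so we may assume $|h|\le\varepsilon$.

By (3), $h$ satisfies (9) with the additional term $-\mathcal L_W\hat g$ on the right. With $\omega_j=\hat g_{jk}W^k$,
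$$(\mathcal L_W\hat g)_{ij}=\nabla_p(\delta_i^p\omega_j+\delta_j^p\omega_i)-2A_{ij}^k\omega_k.$$
The last term is bounded by $c|\nabla h|^2$. So Lemma 5 applies with $w=h$ and $z=|W|$, and gives
$$\partial_t|h|^2\le\operatorname{div}X-|\nabla h|^2+c(|W|^2+|h|^2),\qquad|X|\le c|h||\nabla h|.$$

For any Ricci flow, the contracted Bianchi identity gives
$$g^{pq}\partial_t\Gamma_{pq}^k=-g^{kl}(2\nabla^pR_{pl}-\nabla_lR)=0.$$
Using this for both flows in $W^k=a^{pq}(\hat\Gamma_{pq}^k-\Gamma_{pq}^k)$, we find
$$\partial_tW^k=(\partial_ta^{pq})A_{pq}^k-(a^{pq}-g^{pq})\,\partial_t\Gamma_{pq}^k.$$
By (7) and the curvature bound on $\hat g$, it follows that $|\partial_tW|\le C|\nabla h|+ct^{-1/2}|h|$. Hence $E=|h|^2+|W|^2$ satisfies
$$\partial_tE\le\operatorname{div}X-\tfrac12|\nabla h|^2+Ct^{-1/2}E,\qquad E(\cdot,0)=0.$$
Since $|h|^2\le\min(E,1)$, Lemma 6 applies with $V=X$ and $P=\frac12|\nabla h|^2$. Thus $h\equiv0$. This proves (b) and completes the proof of the Theorem. $\blacksquare$

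## References

[BG] P. Burkhardt-Guim, *Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow*, Geom. Funct. Anal. 29 (2019); arXiv:1907.13116.

[CG] J. Cheeger, M. Gromov, *Chopping Riemannian manifolds*, in Differential Geometry, Pitman Monographs 52 (1991).

[CLL1] P.-Y. Chan, Y. Lai, M.-C. Lee, *Higher-dimensional flying wing steady Ricci solitons*, arXiv:2510.23005.

[CLL2] P.-Y. Chan, L. Lavoyer, M.-C. Lee, *Weak stability of Ricci flow with almost WPIC1 curvature*, arXiv:2611.16910.

[CRW] E. Cabezas-Rivas, B. Wilking, *How to produce a Ricci flow via Cheeger–Gromoll exhaustion*, J. Eur. Math. Soc. 17 (2015), 3153–3194.

[CW] J.-B. Cai, B. Wang, *The Ricci-DeTurck flow on complete manifolds*, arXiv:2603.22834.

[CZ] B.-L. Chen, X.-P. Zhu, *Uniqueness of the Ricci flow on complete noncompact manifolds*, J. Differential Geom. 74 (2006), 119–154.

[D] D. DeTurck, *Deforming metrics in the direction of their Ricci tensors*, J. Differential Geom. 18 (1983), 157–162.

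[DSS] A. Deruelle, F. Schulze, M. Simon, *On the regularity of Ricci flows coming out of metric spaces*, arXiv:1904.11870.

[H] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[Ho] R. Hochard, *Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below*, arXiv:1603.08726.

[HW] Y. Han, B. Wang, *The Calderón–Zygmund inequalities on evolving Riemannian manifolds*, arXiv:2603.22742.

[K1] B. Kotschwar, *An energy approach to the problem of uniqueness for the Ricci flow*, arXiv:1206.3225.

[K2] B. Kotschwar, *Short-time persistence of bounded curvature under the Ricci flow*, arXiv:1507.08246.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012), 209–235.

[Sh] W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989), 223–301.

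[Si] M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002), 1033–1074.

[SSS] O. Schnürer, F. Schulze, M. Simon, *Stability of Euclidean space under Ricci flow*, Comm. Anal. Geom. 16 (2008), 127–158.

[Tam] L.-F. Tam, *Exhaustion functions on complete manifolds*, in Recent Advances in Geometric Analysis, Adv. Lect. Math. 11 (2010).

[Tay] M. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.

[To1] P. Topping, *Lectures on the Ricci Flow*, Cambridge University Press, 2006.

[To2] P. Topping, *Ricci flow compactness via pseudolocality, and flows with incomplete initial metrics*, J. Eur. Math. Soc. 12 (2010), 1429–1451.

[X] G. Xu, *Short-time existence of the Ricci flow on noncompact Riemannian manifolds*, Trans. Amer. Math. Soc. 365 (2013), 5605–5654.
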